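\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\nnn{\mathbb{N}}
\def\rrr{\mathbb{R}}
\def\hil{\mathcal{H}}
\def\sph{S^{\infty}}
\def\co{\colon\thinspace}
\def\id{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[Spherical space forms of small diameter]{Infinite-dimensional spherical space forms of small diameter}
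\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Gamma$ be a countable acylindrically hyperbolic group with no non-trivial finite normal subgroup. For every $\delta \in (0,\pi/2]$ there is a discrete isometric action of $\Gamma$ on the unit sphere of a separable Hilbert space whose orbit space has diameter exactly $\delta$.

When $\Gamma$ is torsion-free the orbit space is a complete Hilbert manifold of constant curvature one, so McGowan's dimension-free lower bound on the diameter of a spherical space form does not extend to infinite dimension. The sharp inequality between the radius and the injectivity radius of such a manifold is also determined.
\end{abstract}

\maketitle

\section{Introduction}

A quotient of a circle can be as short as one likes. A question going back to Grove asks whether the same can happen for a unit sphere of higher dimension.

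The first case to be understood was that of free actions of finite groups. McGowan showed that a spherical space form of any finite dimension $n \geq 2$ has diameter greater than $1/4$ \cite{mcgowan}. Greenwald then found a lower bound, depending on $n$, for all non-transitive actions of compact groups \cite{greenwald}. Green proved that for finite groups the least possible diameter tends to $\pi/2$ as $n \to \infty$ \cite{green}, and Gorodski, Lange, Lytchak and Mendes removed the dependence on $n$ from Greenwald's theorem \cite{gllm}.

Since none of the final bounds deteriorates with the dimension, one may ask which of them hold for the unit sphere $\sph$ of an infinite-dimensional separable Hilbert space. Answering a question of Petrunin, Weaver showed that the bound for arbitrary groups does not \cite{weaver} (see also \cite[Section 1.1]{gllm}). His groups act on $L^2[0,1]$ by changes of variable and by multiplication operators. They have large isotropy groups, and their orbits are far from discrete.

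This leaves open the cases treated by McGowan and by Green, in which the orbit space is locally a sphere, or a finite quotient of one. An isometric action on $\sph$ will be called \emph{discrete} if for every point there is an $r>0$ such that only finitely many group elements move that point by less than $r$. The orbit space of a free and discrete action is a complete Hilbert manifold of constant curvature one, and will be called an \emph{infinite-dimensional spherical space form}. Such manifolds have been studied by Biliotti \cite{biliotti} and by Biliotti and Mercuri \cite{bm}. The standard examples come from regular representations and have diameter $\pi/2$, which is the value suggested by Green's theorem. The author knows of no earlier example of smaller diameter.

The main theorem shows that every smaller diameter occurs, and that the group may be chosen in advance.

\begin{thma}
Let $\Gamma$ be a countable acylindrically hyperbolic group with no non-trivial finite normal subgroup, and let $0 < \delta \leq \pi/2$. Then there is a discrete isometric action of $\Gamma$ on $\sph$ such that $\sph/\Gamma$ has diameter $\delta$.

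If $\Gamma$ is torsion-free, then $\sph/\Gamma$ is a spherical space form with fundamental group $\Gamma$.
\end{thma}

The range of $\delta$ cannot be enlarged, by Lemma \ref{l:basic}, and Example \ref{e:center} shows that some hypothesis on $\Gamma$ is needed. The class of acylindrically hyperbolic groups contains all non-elementary hyperbolic groups, as well as most mapping class groups and $\mathrm{Out}(F_n)$ for $n \geq 2$ \cite{osin}. In particular the theorem applies to the free group of rank two, and also to many groups with Kazhdan's property (T).

It is natural to ask how large an embedded ball can be in so small a manifold. For a point $p$ of a space form, write $\inj(p)$ for the injectivity radius at $p$ and $\rad(p)$ for the supremum of the distances from $p$.

\begin{thmb}
Let $p$ be a point of an infinite-dimensional spherical space form with $\rad(p) < \pi/2$. Then
$$\cos (2 \inj (p)) \geq \cos^2 (\rad (p)).$$

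For every countable torsion-free acylindrically hyperbolic group $\Gamma$ and every $R \in (0,\pi/2)$, there is a space form with fundamental group $\Gamma$ containing a point $p$ at which $\rad(p) = R$ and equality holds.
\end{thmb}

For small $R$, the extremal injectivity radius is approximately $R/\sqrt{2}$.

Homotopy equivalent separable metrizable manifolds modelled on $\ell^2$ are diffeomorphic \cite{bk,ee}, and $\sph$ is contractible. The diffeomorphism type of an infinite-dimensional spherical space form therefore depends only on its fundamental group. A closed negatively curved manifold is aspherical, and its fundamental group is torsion-free, hyperbolic and non-elementary, so Theorem A has the following consequence.

\begin{corc}
Let $M$ be a closed connected manifold of dimension at least two which admits a metric of negative sectional curvature. For every $\delta \in (0,\pi/2]$, the manifold $M \times \ell^2$ carries a complete Riemannian metric of constant curvature $+1$ and diameter $\delta$.
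\end{corc}

Thus $M \times \ell^2$ collapses to a point with constant curvature, although its fundamental group is not virtually nilpotent.

The actions are obtained as limits of positive definite functions. At each step two given orbits are brought within distance $\delta$ of each other by a very long group element, while no non-zero matrix coefficient of the current function is altered. The formula which achieves this is modelled on the positive definite functions of Haagerup and Bo\.{z}ejko on free groups and free products \cite{haagerup,bozejko}. The main point is to prove that it remains positive definite on a group which need not split in any way.

The step-by-step strategy has two precedents. One is Hull and Osin's construction of highly transitive actions of acylindrically hyperbolic groups \cite{hotrans}. The other is the construction of subgroups of normed spaces which are both separated and coarsely dense, for which see De Bernardi, Russo and Somaglia \cite{drs} and the references there.

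\section{Preliminaries}

All Hilbert spaces are real, and all groups are countable.

\subsection{Quotients of the Hilbert sphere}

Let $\Gamma$ act orthogonally on a Hilbert space $\hil$ with unit sphere $\sph$. The distance between two orbits is given by
\begin{equation}\label{e:distance}
\cos \dist (\Gamma y, \Gamma z) = \sup_{g \in \Gamma} \ip{gy}{z}.
\end{equation}

If the action is discrete, then the isotropy groups are finite and each orbit is uniformly separated, hence closed. The orbit space is then a metric space. It is complete, because every Cauchy sequence in it has a subsequence which lifts to a Cauchy sequence.

Suppose that the action is also free, which is automatic when $\Gamma$ is torsion-free, and that $\Gamma$ is non-trivial. Then the number
$$\inj (\Gamma y) = \tfrac12 \inf_{g \neq 1} \dist (gy,y)$$
is positive, and the open ball of this radius around $y$ is disjoint from its other translates. So $\sph \to \sph/\Gamma$ is the universal covering of a Hilbert manifold of constant curvature one. By lifting paths, the Riemannian distance on this manifold is seen to be \eqref{e:distance}.

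\begin{lemma}\label{l:basic}
Let an infinite group $\Gamma$ act discretely on $\sph$. Then $\sph/\Gamma$ has diameter at most $\pi/2$. Equality holds if the action commutes with a bounded self-adjoint operator which is not a scalar.
\end{lemma}

\begin{proof}
If the supremum in \eqref{e:distance} were negative, the closed convex hull of $\Gamma y$ would not contain the origin. Its unique point of least norm would then be a non-zero vector fixed by $\Gamma$, contradicting discreteness.

A non-scalar self-adjoint operator has a non-trivial spectral projection. If the operator commutes with $\Gamma$, the image and kernel of this projection are invariant, and they contain orbits at distance $\pi/2$.
\end{proof}

\begin{example}
The left regular action of a non-trivial torsion-free group on the unit sphere of $\ell^2(\Gamma)$ is discrete, since its matrix coefficients vanish at infinity. It commutes with $\rho + \rho^{-1}$, where $\rho$ is any non-trivial right translation. The resulting space form has diameter $\pi/2$.
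\end{example}

\begin{example}\label{e:center}
Suppose that $\Gamma$ has a central element $c$ of infinite order, and acts discretely on $\sph$. If $c + c^{-1}$ acted as a scalar, then every orbit of $\langle c \rangle$ would lie in a circle, contradicting discreteness. So for such a group the diameter is always $\pi/2$.
\end{example}

\subsection{Positive definite functions}

\begin{definition}
Let $V$ be a finite-dimensional Euclidean space. A function $\Phi \co \Gamma \to \End(V)$ with $\Phi(1) = \id$ is \emph{positive definite} if there are a Hilbert space $\hil$ and linear maps $J_g \co V \to \hil$, for $g \in \Gamma$, such that
$$J_g^* J_h = \Phi (g^{-1}h).$$
\end{definition}

Each $J_g$ is then an isometric embedding. It follows that $\|\Phi(g)\| \leq 1$ and $\Phi(g^{-1}) = \Phi(g)^*$, so the support of $\Phi$ is a symmetric set containing $1$.

The closed span of the subspaces $J_g V$ carries an orthogonal representation $\pi$ with $\pi(g) J_h = J_{gh}$. Once $V$ is identified with $J_1 V$, the operator $\Phi(g)$ is the \emph{compression} of $\pi(g)$ to $V$, meaning that $\ip{\Phi(g)u}{v} = \ip{\pi(g)u}{v}$ for $u,v \in V$. Conversely, the compression of an orthogonal representation to a finite-dimensional subspace is positive definite.

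\subsection{Acylindrically hyperbolic groups}\label{ss:groups}

A group is acylindrically hyperbolic if it has a non-elementary acylindrical action on a Gromov hyperbolic space. Osin's paper \cite{osin} is a good general reference. Only one consequence of the theory will be used.

Given subgroups $H_1, \ldots, H_n$ and a subset $X$ which together generate $\Gamma$, let $\mathcal{C}$ be the Cayley graph with respect to the disjoint union of $X$ and the sets $H_i \setminus \{1\}$. The word \emph{coset} will mean a left coset $Y = gH_i$ together with its \emph{type} $i$. An \emph{edge of $Y$} is an edge of $\mathcal{C}$ which joins two points of $Y$ and has its label in $H_i \setminus \{1\}$. No edge belongs to two different cosets.

\begin{theorem}[Dahmani--Guirardel--Osin \cite{dgo}, Osin \cite{osin}]\label{t:dgo}
Let $\Gamma$ be acylindrically hyperbolic, with no non-trivial finite normal subgroup, and let $n \geq 1$. Then there are infinite cyclic subgroups $H_i = \langle a_i \rangle$, for $1 \leq i \leq n$, a set $X$ as above, and a constant $\theta_0 \geq 1$ with the following property. If a geodesic polygon in $\mathcal{C}$ with at most four sides contains exactly one edge of a coset $gH_i$, then the label of that edge is $a_i^m$ with $|m| \leq \theta_0$.
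\end{theorem}

Indeed, by \cite[Theorem 1.2]{osin} and \cite[Theorem 2.24]{dgo}, $\Gamma$ contains a hyperbolically embedded free group of rank $n$. By \cite[Proposition 4.35]{dgo}, the cyclic subgroups generated by a basis of this free group form a hyperbolically embedded collection in $\Gamma$. The edge in the statement is an isolated component of the polygon. Its length in the relative metric on $H_i$ is therefore uniformly bounded \cite[Proposition 4.14]{dgo}, and balls in that metric are finite by definition.

From now on, except in the first half of the proof of Theorem B, $\Gamma$ is a group as in Theorem \ref{t:dgo}. Fix the data given by that theorem for $n = 12$, and set $\theta = 2 \theta_0$.

For a coset $Y$ and $x \in \Gamma$, choose a point $P_Y(x) \in Y$ nearest to $x$ in $\mathcal{C}$. Since $\Gamma$ acts freely on the pairs $(Y,x)$, this can be done equivariantly. If $Y$ has type $i$, define
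$$d_Y(x,x') = |m|, \quad \text{where } P_Y(x)^{-1} P_Y(x') = a_i^m.$$
Each $d_Y$ is a pseudometric on $\Gamma$, and $d_{gY}(gx,gx') = d_Y(x,x')$. The next lemma is a form of the projection axioms of Bestvina, Bromberg and Fujiwara \cite{bbf}, the third part being the Behrstock inequality. The short proof is included for convenience.

\begin{lemma}\label{l:axioms}
Let $Y$ and $Z$ be different cosets, with $Y$ of type $i$, and let $x, x' \in \Gamma$.
\begin{enumerate}
\item If $y \in Y$, then $d_Y(y, ya_i^m) = |m|$.
\item If $z,z' \in Z$, then $d_Y(z,z') \leq \theta$.
\item If $y \in Y$ and $z \in Z$, then $\min \{ d_Y(x,z), d_Z(x,y) \} \leq \theta$.
\item Only finitely many cosets $W$ have $d_W(x,x') > \theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is immediate. For the others, observe that if $x$ and $x'$ are joined by a geodesic containing no edge of $Y$, then $d_Y(x,x') \leq \theta_0$. To see this when $P_Y(x) \neq P_Y(x')$, join these two points by an edge of $Y$, and join them to $x$ and $x'$ by geodesics. These geodesics meet $Y$ only at their endpoints, so Theorem \ref{t:dgo} applies to the resulting quadrilateral.

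Two distinct points of $Z$ are joined by an edge of $Z$, which proves (2) with the constant $\theta_0$. A geodesic has finitely many edges, which proves (4).

For (3), assume by symmetry that $x$ is at least as close to $Z$ as to $Y$. A geodesic from $x$ to $P_Z(x)$ then contains no edge of $Y$, and so
$$d_Y(x,z) \leq d_Y(x,P_Z(x)) + d_Y(P_Z(x),z) \leq 2\theta_0. \qedhere$$
\end{proof}

By (1) and (2), $H_i \cap H_j$ is finite, and hence trivial, whenever $i \neq j$.

\begin{definition}
A subset $\Sigma \subset \Gamma$ is \emph{thin} if there is a constant $C$ such that $d_Y(1,\sigma) \leq C$ for every $\sigma \in \Sigma$ and every coset $Y$.

A positive definite function $\Phi$ is \emph{admissible} if its support is thin and, for every $\epsilon > 0$, only finitely many $g$ have $\|\Phi(g)\| > \epsilon$.
\end{definition}

By equivariance, thinness gives $d_Y(x,x\sigma) \leq C$ for every $x \in \Gamma$. The product of two thin sets is thin by the triangle inequality, and finite sets are thin by Lemma \ref{l:axioms}(4).

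\section{Prescribing the diameter}

The aim is to give an admissible function a prescribed value at a new element $w$. Positive definiteness will force it to take new values at many other elements as well, and these are described by paths.

\begin{definition}\label{d:path}
Let $\Sigma \subset \Gamma$ be a symmetric set containing $1$, and let $w \in \Gamma \setminus \{1\}$. Two points $x,y \in \Gamma$ are \emph{adjacent} if $x^{-1}y \in \Sigma$. In particular, every point is adjacent to itself.

A \emph{bridge} is a pair $(g,gw)$, and $g$ and $gw$ are its \emph{ends}. It may be crossed \emph{forwards}, from $g$ to $gw$, or \emph{backwards}.

A \emph{path} from $x$ to $y$ is a sequence of $m \geq 0$ bridges $b_1, \ldots, b_m$, with $b_i$ crossed from one end $p_i$ to the other end $q_i$, such that
\begin{enumerate}
\item $b_i \neq b_{i+1}$ for $1 \leq i < m$; and
\item $q_i$ is adjacent to $p_{i+1}$ for $0 \leq i \leq m$, where $q_0 = x$ and $p_{m+1} = y$.
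\end{enumerate}
\end{definition}

The geometry of $\Gamma$ enters only through the following proposition. Its proof is postponed to Section \ref{s:bridges}.

\begin{proposition}\label{p:bridges}
Let $\Sigma$ be a thin symmetric set containing $1$. Then there are an element $w \neq 1$, and a labelling of the ends of each bridge $b$ as its \emph{near end} $b^+$ and its \emph{far end} $b^-$, such that
\begin{enumerate}
\item there is at most one path from any given point to any other, or to itself;
\item the set of endpoints of paths starting at $1$ is thin;
\item no point is adjacent to the far ends of two different bridges; and
\item there is no infinite sequence of bridges $b_1, b_2, \ldots$ in which $b_i^+$ is adjacent to $b_{i+1}^-$ for every $i$.
\end{enumerate}
\end{proposition}

The labelling is not invariant under $\Gamma$. It plays no part in the definition of the new function below, and is used only to prove positive definiteness.

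\begin{proposition}\label{p:graft}
Let $\Phi \co \Gamma \to \End(V)$ be admissible, and let $T \in \End(V)$ have $\|T\| < 1$. Then there are an admissible function $\Phi' \co \Gamma \to \End(V)$ and an element $w \in \Gamma$ such that
\begin{enumerate}
\item $\Phi'(w) = T$;
\item $\Phi' = \Phi$ on the support of $\Phi$; and
\item at any other element, $\Phi'$ is either zero or a product
\begin{equation}\label{e:weight}
\Phi(\sigma_0) \, E_1 \, \Phi(\sigma_1) \cdots E_m \, \Phi(\sigma_m)
\end{equation}
with $m \geq 1$, each $\sigma_i \in \Gamma$ and each $E_i \in \{T, T^*\}$.
\end{enumerate}
In particular, $\|\Phi'(g)\| \leq \|T\|$ for $g \notin \supp \Phi$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{p:bridges} to $\Sigma = \supp \Phi$. Define the \emph{weight} of a path with $m \geq 0$ bridges to be the product \eqref{e:weight}, where $\sigma_i = q_i^{-1} p_{i+1}$, and where $E_i$ is $T$ or $T^*$ according as $b_i$ is crossed forwards or backwards. Left translation preserves paths and their weights, and reversing a path replaces its weight by the adjoint.

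Let $\Phi'(g)$ be the weight of the unique path from $1$ to $g$, or zero if there is none. Properties (1), (2) and (3) follow at once, and the support of $\Phi'$ is thin. If $\|\Phi'(g)\| > \epsilon$, then $\|T\|^m > \epsilon$ and $\|\Phi(\sigma_i)\| > \epsilon$ for each $i$. This leaves finitely many possibilities for the path, and so for $g$. It remains to show that $\Phi'$ is positive definite.

Choose $J_g \co V \to \hil$ with $J_g^* J_h = \Phi(g^{-1}h)$. For a bridge $b$, let $T_b \in \{T,T^*\}$ be the factor contributed by crossing it from $b^+$ to $b^-$. By Proposition \ref{p:bridges}(3), the far ends of different bridges are not adjacent, so the subspaces $J_{b^-} V$ are mutually orthogonal. The operator
$$Q = \id - \sum_b J_{b^-} T_b^* T_b J_{b^-}^*$$
on $\hil$ is therefore bounded and positive, the sum converging strongly.

If $x$ is adjacent to the far end of a bridge, call that bridge $\beta(x)$. It is unique, and $J_{b^-}^* J_x = 0$ for every other bridge $b$. When $b = \beta(x)$ exists, put
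$$A_x = T_b J_{b^-}^* J_x = T_b \, \Phi \bigl( (b^-)^{-1} x \bigr).$$
Then
\begin{equation}\label{e:q}
J_x^* Q J_y =
\begin{cases}
\Phi(x^{-1}y) - A_x^* A_y & \text{if $\beta(x)$ and $\beta(y)$ exist and agree,}\\
\Phi(x^{-1}y) & \text{otherwise.}
\end{cases}
\end{equation}

Given $g \in \Gamma$, set $g_0 = g$ and $M_0 = \id$. As long as $\beta(g_i)$ exists, set
$$b_{i+1} = \beta(g_i), \qquad g_{i+1} = b_{i+1}^+, \qquad M_{i+1} = A_{g_i} M_i.$$
This process stops, by Proposition \ref{p:bridges}(4). In particular, no bridge is repeated. The operator $M_i$ is the weight of the path from $g_i$ to $g$ which crosses $b_i, \ldots, b_1$, each from its near end to its far end. Define
$$J'_g = Q^{1/2} \sum_{i \geq 0} J_{g_i} M_i.$$

Let $h \in \Gamma$, and write $c_j$, $h_j$ and $L_j$ for the corresponding bridges, points and operators. By \eqref{e:q},
$$(J'_g)^* J'_h = \sum_{i,j \geq 0} M_i^* \, \Phi(g_i^{-1} h_j) \, L_j \; - \sum_{\substack{i,j \geq 1 \\ b_i = c_j}} M_i^* L_j.$$
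If $b_i = c_j$ then $g_i = h_j$, so the second sum cancels precisely those terms of the first which have $b_i = c_j$. Each remaining term vanishes unless $g_i$ is adjacent to $h_j$. In that case it is the weight of the path
\begin{equation}\label{e:updown}
b_1, \ldots, b_i, c_j, \ldots, c_1
\end{equation}
from $g$ to $h$, in which the first $i$ bridges are crossed towards their near ends and the last $j$ towards their far ends. Different pairs $(i,j)$ give different paths.

Conversely, every path from $g$ to $h$ has the form \eqref{e:updown}. A crossing towards a far end cannot be followed by a crossing towards a near end, since the far ends of two different bridges would then be adjacent. So the path consists of some number $i$ of crossings towards near ends, followed by some number $j$ towards far ends. By the definition of $\beta$, the first $i$ bridges are $b_1, \ldots, b_i$. Reading the path backwards shows in the same way that the others are $c_j, \ldots, c_1$.

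It follows that $(J'_g)^* J'_h$ is the sum of the weights of all paths from $g$ to $h$, which is $\Phi'(g^{-1}h)$.
\end{proof}

Theorem A is proved by applying this proposition infinitely often.

\begin{proof}[Proof of Theorem A]
Let $t = \cos \delta$, so that $0 \leq t < 1$. Write $\Gamma$ as an increasing union of finite sets $F_0 \subset F_1 \subset \cdots$, with $1 \in F_0$.

\textbf{Build a sequence of admissible functions.}

Let $V_0$ be a non-zero finite-dimensional Euclidean space, and let $\Phi_0$ be the identity at $1$ and zero elsewhere. This is a compression of the regular representation on $\ell^2(\Gamma;V_0)$, and it is admissible.

Suppose that an admissible $\Phi_k \co \Gamma \to \End(V_k)$ has been constructed. Choose $T_k \in \End(V_k)$ with $\|T_k\| \leq t$. The choices of $V_0$ and of the $T_k$ will only matter in the last step.

Proposition \ref{p:graft} provides a function $\Phi'_k$ and an element $w_k$. Let $\pi_k$ be an orthogonal representation whose compression to $V_k$ is $\Phi'_k$. Let $V_{k+1} \supset V_k$ be the span of $\pi_k(F_k) V_k$, and let $\Phi_{k+1}$ be the compression of $\pi_k$ to $V_{k+1}$. For $e,f \in F_k$ and $u,v \in V_k$,
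$$\ip{\Phi_{k+1}(g) \pi_k(f) u}{\pi_k(e) v} = \ip{\Phi'_k(e^{-1} g f) u}{v}.$$
So $\Phi_{k+1}$ vanishes at infinity, and its support lies in the thin set $F_k (\supp \Phi'_k) F_k^{-1}$. It is therefore admissible.

\textbf{Pass to the limit.}

Let $u,v \in V_k$ be unit vectors, let $g \in \Gamma$, and consider the numbers $s_l = \ip{\Phi_l(g)u}{v}$ for $l \geq k$. Note that $s_{l+1} = \ip{\Phi'_l(g)u}{v}$. By Proposition \ref{p:graft}, if $s_l \neq 0$ then $s_{l+1} = s_l$, while if $s_l = 0$ then $|s_{l+1}| \leq t$. The sequence therefore changes its value at most once.

Let $V_\infty$ be the union of the $V_k$. On $\rrr[\Gamma] \otimes V_\infty$, define
$$\ip{g \otimes u}{h \otimes v} = \lim_{l \to \infty} \ip{\Phi_l(h^{-1}g)u}{v}.$$
This is a limit of positive semi-definite forms, and it is invariant under left multiplication by $\Gamma$. Dividing out the null vectors and completing gives an orthogonal representation of $\Gamma$ on a separable Hilbert space $\hil$, which contains $V_\infty = 1 \otimes V_\infty$ isometrically. For unit vectors $u,v \in V_k$ and every $g \in \Gamma$,
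\begin{equation}\label{e:limit}
\begin{aligned}
\ip{gu}{v} &= \ip{\Phi_k(g)u}{v} && \text{if } \ip{\Phi_k(g)u}{v} \neq 0, \\
|\ip{gu}{v}| &\leq t && \text{if } \ip{\Phi_k(g)u}{v} = 0.
\end{aligned}
\end{equation}

Given a unit vector $u \in V_\infty$ and $g \in \Gamma$, take $k$ so large that $u \in V_k$ and $g \in F_k$. The unit vector $v = \pi_k(g) u \in V_{k+1}$ satisfies $\ip{\Phi_{k+1}(g)u}{v} = 1$, so $gu = v$ by \eqref{e:limit}. Thus $V_\infty$ is invariant under $\Gamma$, and hence dense in $\hil$.

\textbf{The action is discrete.}

Let $y \in \hil$ be a unit vector, and put $\eta = (1-t)/4$. Choose $k$ and a unit vector $u \in V_k$ with $|y-u| < \eta$. All but finitely many $g$ satisfy $\|\Phi_k(g)\| \leq \eta$. For these $g$, \eqref{e:limit} gives
$$\ip{gy}{y} \leq \ip{gu}{u} + 2\eta \leq t + 3\eta = 1 - \eta.$$
This proves discreteness. Since $\Gamma$ is infinite, it also shows that the unit sphere is not compact, so $\hil$ has infinite dimension.

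\textbf{Compute the diameter.}

Take $V_0 = \rrr^2$. Fix a surjection $k \mapsto (j(k), i(k))$ from $\nnn = \{0,1,2,\ldots\}$ onto $\nnn \times \nnn$ with $j(k) \leq k$. As soon as $V_j$ has been constructed, fix a sequence which is dense in the set of pairs of unit vectors in $V_j$. At step $k$, let $(y_k,z_k)$ be term number $i(k)$ of the sequence attached to $V_{j(k)} \subset V_k$, and choose
$$T_k v = t \ip{v}{y_k} z_k.$$

Then $\ip{\Phi_{k+1}(w_k) y_k}{z_k} = t$, and \eqref{e:limit} gives $\ip{w_k y_k}{z_k} = t$, whether or not $t$ is zero. The pairs $(y_k,z_k)$ are dense in $\sph \times \sph$, so by \eqref{e:distance} the diameter of $\sph/\Gamma$ is at most $\delta$.

On the other hand, an orthonormal basis $e_1,e_2$ of $V_0$ has $\ip{\Phi_0(g)e_1}{e_2} = 0$ for every $g$. By \eqref{e:limit}, the orbits of $e_1$ and $e_2$ are at distance at least $\delta$.

Finally, if $\Gamma$ is torsion-free then its finite isotropy groups are trivial, and the orbit space is a space form.
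\end{proof}

\section{The injectivity radius}

The inequality in Theorem B uses the group only through the separation of one orbit. Its proof is the extreme point argument familiar from the theory of polyhedral Banach spaces, which goes back to Lindenstrauss \cite{lindenstrauss}. The extremal examples come from a different choice of the operators $T_k$.

\begin{proof}[Proof of Theorem B]
\textbf{Prove the inequality.}

Let $p = \Gamma x$, and write $c = \cos(2 \inj(p))$ and $s = \cos(\rad(p)) > 0$. Distinct points of the orbit $\Gamma x$ have inner product at most $c$, and $\sup_g \ip{gx}{y} \geq s|y|$ for every $y \in \hil$. The closed convex set
$$K = \{ y \in \hil : \ip{gx}{y} \leq 1 \text{ for all } g \in \Gamma \}$$
therefore lies in the ball of radius $1/s$. It is non-empty and weakly compact, so by the Krein--Milman Theorem it has an extreme point $y$.

Suppose that $c < s^2$, and choose $\kappa \in (0,1)$ with $c < \kappa^2 s^2$. If infinitely many points of the orbit had inner product greater than $\kappa$ with $y$, then a sequence $x_n$ of distinct such points would converge weakly to some $v$. This vector would satisfy
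$$|v|^2 = \lim_n \lim_m \ip{x_n}{x_m} \leq c \quad \text{and} \quad \kappa \leq \ip{v}{y} \leq |v|/s,$$
which is impossible.

So there are only finitely many such points, and some unit vector $e$ is orthogonal to all of them. But then both of the points $y \pm (1-\kappa) e$ lie in $K$, and $y$ is not extreme. Hence $c \geq s^2$.

\textbf{Construct the extremal examples.}

Let $t = \cos R \in (0,1)$, and carry out the construction in the proof of Theorem A with $V_0$ spanned by a single unit vector $x$. Select unit vectors $z_k \in V_k$ as before, so that they are dense in the limit sphere. If $\ip{\Phi_k(g)x}{z_k} > t$ for some $g$, take $T_k = 0$. Otherwise take $T_k v = t \ip{v}{x} z_k$.

In either case, \eqref{e:limit} shows that $\ip{gx}{z_k} \geq t$ for some $g$. So the point $p = \Gamma x$ of the resulting space form has $\rad(p) \leq R$.

It is claimed that for every $k$,
\begin{equation}\label{e:separated}
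-t \leq \ip{\Phi_k(g)x}{x} \leq t^2 \quad \text{for all } g \neq 1.
\end{equation}
This holds for $k=0$. To pass from $k$ to $k+1$, it is enough to consider the products \eqref{e:weight} in the case $T_k \neq 0$. Those with $m \geq 2$ have norm at most $t^2$. Those with $m=1$ give, after taking the adjoint if necessary, the value
$$\ip{\Phi_k(\sigma_0) T_k \Phi_k(\sigma_1) x}{x} = t \, \ip{\Phi_k(\sigma_1)x}{x} \, \ip{\Phi_k(\sigma_0^{-1})x}{z_k}.$$
The last factor lies in $[-1,t]$, because $T_k \neq 0$. If $\sigma_1 = 1$, the value therefore lies in $[-t,t^2]$. If $\sigma_1 \neq 1$, the middle factor has absolute value at most $t$ by induction, and the value lies in $[-t^2,t^2]$. This proves \eqref{e:separated}.

In the limit, $\cos(2 \inj(p)) \leq t^2$. Together with the inequality already proved, this gives
$$t^2 \leq \cos^2(\rad(p)) \leq \cos(2 \inj(p)) \leq t^2,$$
and so equality holds throughout.
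\end{proof}

\section{Separation of bridges}\label{s:bridges}

This section contains the proof of Proposition \ref{p:bridges}. The element $w$ will be a product of twelve large powers. The position of a point along a bridge can then be recorded as an integer between $0$ and $12$, and these positions obey a Behrstock inequality of their own.

Let $\Sigma$ be a thin symmetric set containing $1$, with constant $C \geq 0$. Fix an integer $N > C + 15\theta$, and let
$$w = a_1^N a_2^N \cdots a_{12}^N.$$
The \emph{corners} of the bridge $b = (g,gw)$ are the points $v_0 = g$ and $v_i = v_{i-1} a_i^N$, for $1 \leq i \leq 12$. Its \emph{axes} are the cosets $Y_i = v_i H_i$. The axis $Y_i$ has type $i$, and contains $v_{i-1}$ and $v_i$.

Since $Y_i \cap Y_{i+1} = \{v_i\}$, a bridge is determined by any two consecutive axes. By Lemma \ref{l:axioms}(1) and (2), any two corners $v,v'$ of $b$ satisfy
\begin{equation}\label{e:corners}
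d_Y(v,v') \leq
\begin{cases}
12\theta & \text{if $Y$ is not an axis of $b$,}\\
N + 12\theta & \text{if $Y$ is an axis of $b$.}
\end{cases}
\end{equation}

For $x \in \Gamma$, let $\ell_b(x)$ be the number of indices $i \in \{1, \ldots, 12\}$ with $d_{Y_i}(x,v_i) \leq \theta$. Define a pseudometric on $\Gamma$ by
$$D_b(x,y) = |\ell_b(x) - \ell_b(y)|.$$

\begin{lemma}\label{l:position}
Let $b$ be a bridge, and let $x,y \in \Gamma$.
\begin{enumerate}
\item The two ends of $b$ are at $D_b$--distance $12$. In particular, $w \neq 1$.
\item If $x$ and $y$ are adjacent, then $D_b(x,y) \leq 1$.
\item If $D_b(x,y) \geq 3$, then there are two consecutive axes $Y$ of $b$ with $d_Y(x,y) \geq N - 2\theta$.
\item Only finitely many bridges $c$ have $D_c(x,y) \geq 3$.
\item If $c \neq b$ is a bridge, $p$ is an end of $b$ and $r$ is an end of $c$, then $\min \{ D_b(x,r), D_c(x,p) \} \leq 2$.
\end{enumerate}
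\end{lemma}

\begin{proof}
Suppose that $i < 12$ and $d_{Y_i}(x,v_i) > \theta$. Since $v_i$ lies on both $Y_i$ and $Y_{i+1}$, Lemma \ref{l:axioms}(3) gives $d_{Y_{i+1}}(x,v_i) \leq \theta$. It follows that $d_{Y_{i+1}}(x,v_{i+1}) \geq N - \theta > \theta$. Hence the indices counted by $\ell_b(x)$ form an initial segment, and
\begin{align*}
d_{Y_i}(x,v_i) &\leq \theta \quad \text{for } i \leq \ell_b(x), \\
d_{Y_i}(x,v_{i-1}) &\leq \theta \quad \text{for } i \geq \ell_b(x) + 2.
\end{align*}
The index $1$ is not counted for $v_0$, and the index $12$ is counted for $v_{12}$. This proves (1).

The two inequalities also show that $d_{Y_i}(x,y) \geq N - 2\theta$ whenever $\ell_b(x) + 2 \leq i \leq \ell_b(y)$. This gives (3) and, since $N - 2\theta > C$, also (2). Part (4) follows from (3) and Lemma \ref{l:axioms}(4), because two consecutive axes determine the bridge.

Suppose that (5) fails. Two consecutive axes of $b$ cannot both be axes of $c$. So by (3) there is an axis $Y$ of $b$, not an axis of $c$, with $d_Y(x,r) \geq N - 2\theta$. Likewise there is an axis $Z$ of $c$, not an axis of $b$, with $d_Z(x,p) \geq N - 2\theta$. Let $v \in Y$ be a corner of $b$, and let $v' \in Z$ be a corner of $c$. By \eqref{e:corners}, both $d_Y(x,v')$ and $d_Z(x,v)$ are at least $N - 14\theta > \theta$. This contradicts Lemma \ref{l:axioms}(3).
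\end{proof}

The next lemma shows that the bridges on a path can be recognized from its endpoints.

\begin{lemma}\label{l:paths}
Consider a path from $x$ to $y$, with the notation of Definition \ref{d:path}.
\begin{enumerate}
\item For each $i$, $D_{b_i}(x,p_i) \leq 3$ and $D_{b_i}(q_i,y) \leq 3$. In particular, $D_{b_i}(x,y) \geq 6$.
\item If the bridge $c$ is not on the path, then $D_c(x,y) \leq 5$.
\item For every coset $Y$, $d_Y(x,y) \leq C + 2(N + 13\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $x$ is adjacent to $p_1$, $D_{b_1}(x,p_1) \leq 1$. If $D_{b_i}(x,p_i) \leq 3$ and $i < m$, then
$$D_{b_i}(x,p_{i+1}) \geq 12 - 3 - 1 = 8.$$
Lemma \ref{l:position}(5) now gives $D_{b_{i+1}}(x,q_i) \leq 2$, and hence $D_{b_{i+1}}(x,p_{i+1}) \leq 3$. This proves the first inequality in (1) by induction. The second follows on reversing the path.

For (2), fix an end $r$ of $c$. By (1), for each $i$ at least one of $D_{b_i}(x,r)$ and $D_{b_i}(y,r)$ is $3$ or more. If the first is, assign both ends of $b_i$ to $x$, and otherwise assign them both to $y$. Assign $q_0$ to $x$ and $p_{m+1}$ to $y$. By Lemma \ref{l:position}(5), each of these points is within $D_c$--distance $2$ of the endpoint to which it is assigned.

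Since the assignment does not change across a bridge, there is an index $i$ with $q_i$ assigned to $x$ and $p_{i+1}$ assigned to $y$. These two points are adjacent, so $D_c(x,y) \leq 2 + 1 + 2$.

For (3), make the assignment in the same way, but now using a point $r \in Y$. Suppose that $D_{b_i}(x,r) \geq 3$. By Lemma \ref{l:position}(3), $b_i$ has an axis $Z \neq Y$ with $d_Z(x,r) > \theta$. Lemma \ref{l:axioms}(3) gives $d_Y(x,v) \leq \theta$ for a corner $v \in Z$ of $b_i$. By \eqref{e:corners}, both ends of $b_i$ are then within $d_Y$--distance $N + 13\theta$ of $x$. The same holds with $y$ in place of $x$. Adjacent points are within $d_Y$--distance $C$, so the proof finishes as before.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:bridges}]
By Lemma \ref{l:paths}(1) and (2), the bridges on a path from $x$ to $y$ are exactly those with $D_b(x,y) \geq 6$. Each is entered at the unique end which is within $D_b$--distance $3$ of $x$.

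Applying Lemma \ref{l:paths}(1) to the part of the path from $x$ to $p_j$ shows that $D_{b_i}(x,p_j) \geq 6$ for $i < j$. Since $D_{b_j}(x,p_j) \leq 3$, no bridge occurs twice. Together with Lemma \ref{l:paths}(2), this also shows that the bridges which precede $b_j$ are exactly those with $D_b(x,p_j) \geq 6$. The bridges, their directions and their order are thus all determined by $x$ and $y$. This proves (1), and (2) is given by Lemma \ref{l:paths}(3).

Since the ends of $b$ are at $D_b$--distance $12$, one of them is at $D_b$--distance at least $6$ from the identity element. Choose such an end to be $b^-$, and let $b^+$ be the other.

If some point were adjacent to both $b^-$ and $c^-$, with $b \neq c$, then Lemma \ref{l:position}(2) would give $D_b(1,c^-) \geq 4$ and $D_c(1,b^-) \geq 4$. This contradicts Lemma \ref{l:position}(5), and so (3) holds.

Finally, let $b_1, b_2, \ldots$ be a sequence in which $b_i^+$ is adjacent to $b_{i+1}^-$ for every $i$. The two ends of a bridge are not adjacent, so $b_i \neq b_{i+1}$. Every finite initial segment, with each bridge crossed from its far end to its near end, is therefore a path starting at $x = b_1^-$. It follows that the $b_i$ are all different and that $D_{b_i}(x,b_i^-) \leq 3$. Hence $D_{b_i}(1,x) \geq 3$ for every $i$. By Lemma \ref{l:position}(4) the sequence is finite, which proves (4).
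\end{proof}

\end{document}
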